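\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{\bf Response solutions for large dissipation and arbitrary frequency vectors: a proof by one contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a strongly damped oscillator driven by an analytic force which depends on the position and,
quasi-periodically, on time. Gentile and Vaia proved by a tree expansion that every simple zero of the
averaged force gives rise to a response solution, whatever the frequency vector and the size of the force.
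We give a short proof of their theorem. The inverse of the linear part of the equation is split into two
square roots, one on each side of the force, and the resulting map is a contraction.
Local uniqueness and attractivity follow from a quadratic Lyapunov function.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper is about the equation
\begin{equation}\label{eq:main}
\e\ddot x+\dot x+\e\,h(x,\om t)=0,\qquad x\in\R,
\end{equation}
in which $h:\R\times\T^d\to\R$ is real analytic, $\T=\R/2\pi\Z$, the \emph{frequency vector} $\om$ belongs to $\R^d$,
and $\e$ is real and small. For $\e>0$ it governs an oscillator with a large damping coefficient $1/\e$.
The force $h$ need not be small. Most of the literature deals with the case of additive forcing,
\begin{equation}\label{eq:add}
\e\ddot x+\dot x+\e\,g(x)=\e f(\om t).
\end{equation}
We look for \emph{response solutions}, that is, solutions obtained by evaluating a function on $\T^d$ along the line $\psi=\om t$.

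\subsection{Main results}\label{sec:1.1}

At $\e=0$ all constants solve \eqref{eq:main}. Those which can be continued to $\e\ne0$ are selected by the time average of the force.
Write $h(x,\psi)=\sum_{\nu\in\Z^d}h_\nu(x)\,\ee^{\ii\nu\cdot\psi}$ and set
\[
\bar h(x):=\lim_{T\to\infty}\frac1T\int_0^T h(x,\om t)\,\mathrm{d}t=\sum_{\om\cdot\nu=0}h_\nu(x).
\]

\begin{hyp}\label{hyp:1}
There is $c_0\in\R$ such that $\bar h(c_0)=0$ and $a:=\bar h'(c_0)\neq0$.
\end{hyp}

Under this hypothesis, response solutions to \eqref{eq:add} were constructed for Diophantine $\om$ in \cite{GBD1},
for Bryuno vectors in \cite{GBD2}, and under still weaker arithmetic conditions in \cite{CCL,CFG}.
Gentile and Vaia \cite{GV} dispensed with all such conditions and treated \eqref{eq:main} as well.
Our purpose is to give a simple proof of their result, which we divide into two statements.

\begin{thm}\label{thm:1}
Let $\om\in\R^d$ be arbitrary and let Hypothesis \ref{hyp:1} hold. There are $\e_0,\xi>0$ such that, for $|\e|<\e_0$,
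equation \eqref{eq:main} has a solution $x_0(t)=c_0+X(\om t,\e)$, where $X(\cdot,\e)$ is real on $\T^d$,
is holomorphic in the strip $\max_j|\operatorname{Im}\psi_j|<\xi$, and tends to $0$ uniformly in that strip as $\e\to0$.
\end{thm}

\begin{thm}\label{thm:2}
In the setting of Theorem \ref{thm:1} there is a disc $U\subset\R^2$, centred at $(c_0,0)$ and independent of $\e$,
with the following properties for all small $\e\neq0$.
\begin{enumerate}
\itemsep0em
\item $x_0$ is the only solution such that $(x(t),\dot x(t))\in U$ for all $t\in\R$.
\item If $a>0$ and $\e>0$, then $x_0$ is stable. Moreover, every solution $x$ for which $(x,\dot x)\in U$ at some time
exists at all later times, and $(x-x_0,\dot x-\dot x_0)\to0$ exponentially as $t\to+\infty$.
\end{enumerate}
\end{thm}

These statements contain Theorems 1 and 2 of \cite{GV}. Some remarks will help in comparing them.
\begin{enumerate}
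\itemsep0em
\item If the components of $\om$ are rationally independent, then $\bar h=h_0$, which is $g-f_0$ for \eqref{eq:add}.
This is the function used in \cite{GV}, where $\om$ is reduced to that case from the start.
For resonant $\om$ the average has to be taken after the reduction, and it is then $\bar h$.
For instance, if $\om=(1,1)$ and $h=x-\cos(\psi_1-\psi_2)$, the only bounded solution is $x=1$, although $h_0(x)=x$.
\item Attractivity is a statement about $\e>0$, since for $\e<0$ the flow expands areas.
Reversing time turns $(\e,\om)$ into $(-\e,-\om)$, so for $a>0$ and $\e<0$ the solution $x_0$ attracts as $t\to-\infty$.
\item In \cite{GV} attractivity and uniqueness are stated for \eqref{eq:add} with $a>0$, with a reference to \cite{BDG} for the proof.
Theorem \ref{thm:2} allows any $h$, and gives uniqueness for both signs of $a$.
\end{enumerate}

Theorem \ref{thm:1} is proved in Section \ref{sec:2}, and Theorem \ref{thm:2} in Section \ref{sec:3}.
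The idea for the former is as follows. The equation has the form $X=MF(X)$, where $M$ is a Fourier multiplier of norm one
whose symbol concentrates at frequency zero as $\e\to0$. We write $M=S^2$ and solve instead
\[
Y=SF(SY),\qquad X=SY.
\]
The constant and linear Taylor coefficients of $F$ may be large, but they have zero mean. Multiplication by such a function shifts
every frequency, so it becomes small when it stands between two copies of $S$.
This one estimate (Lemma \ref{lem:key}) makes the map a contraction.
No tree expansion, bifurcation equation or approximate solution is needed.

\subsection{Related results on response solutions}\label{sec:1.2}

The proof in \cite{GV} separates the mean of the solution from its oscillating part. The latter is expanded in trees, which are bounded
by counting their nodes and chains. Continuity at $\e=0$ is then established, and the mean is fixed by an implicit function theorem.
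The method was carried over to several degrees of freedom in \cite{GMV} and, for $d=2$ and suitable sets of $\e$, to zeros of
higher odd order in \cite{GV2}. We take from \cite[Section 3]{GV} the observation, used there for consecutive lines of a chain,
that two frequencies differing by $\om\cdot\nu$ cannot both be smaller than $|\om\cdot\nu|/2$.
The elementary bound \eqref{eq:Dbound}, which we reprove, is \cite[Lemma 2.2]{CFG}.

Contractions in algebras of analytic functions were applied to \eqref{eq:add} by Calleja, Celletti and de la Llave \cite{CCL},
around an approximate solution, and by Wang and de la Llave \cite{WL} for arbitrary $\om$. The latter paper, which iterates $X\mapsto MF(X)$,
is the closest to ours in method. It also covers systems, low regularity and some partial differential equations,
but its analytic result assumes that $f$ is small (see Sections 1.2 and 2.4 of the arXiv version).
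For \eqref{eq:main} that iteration meets a further obstacle. The $\nu$-th harmonic of $\partial_xh(c_0,\psi)$ sends the mode $-\nu$
to the mode $0$, on which $M$ is the identity. Hence, if that harmonic is large, $X\mapsto MF(X)$ is not a contraction in the usual norms,
however small $\e$ is. The square root removes this obstacle.

Splitting a linear operator into two square roots is an old device in other settings, such as Hammerstein equations with
positive symmetric kernel \cite{Go} and the Birman--Schwinger principle. What we add is the remark that, applied to the
complex symbol at hand, it proves Theorem \ref{thm:1} in one step.

Finally, both theorems are akin to the classical averaging theorem of Bogoliubov, which yields almost periodic solutions of
$\dot x=\e f(t,x)$ near a hyperbolic equilibrium of the averaged field, with no arithmetic condition; see \cite[Chapter V]{H}.
We do not use that theorem, but the function $P$ of Section \ref{sec:3} is the usual corrector of averaging theory.
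Detecting hyperbolicity by a quadratic form with definite derivative is classical too \cite{Co}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

If $\e=0$ or $\om=0$, take $X=0$. Otherwise we may assume that $\om\cdot\nu\ne0$ for all $\nu\in\Z^d\setminus\{0\}$.
Indeed, let the components of $\om'$ be a basis of the group $\om_1\Z+\dots+\om_d\Z$.
Then $\om=A\om'$ and $\om'=B\om$ for some integer matrices $A$ and $B$. Passing to $\om'$ and $h(x,A\psi')$ changes neither
\eqref{eq:main} nor $\bar h$, and a solution $X'$ of the new problem gives the solution $X(\psi)=X'(B\psi)$ of the old one.

\subsection{The equation in Fourier space}

Set
\[
F(X,\psi):=X-\frac{h(c_0+X,\psi)}{a}=\sum_{p\ge0}\beta_p(\psi)\,X^p .
\]
By Hypothesis \ref{hyp:1}, \emph{both $\beta_0$ and $\beta_1$ have zero mean}.
Choose $\rho,\xi>0$ so that $F$ is holomorphic and bounded for $|X|<\rho$ and $\max_j|\operatorname{Im}\psi_j|<2\xi$.
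Let $\A$ be the Banach algebra of continuous functions $u:\T^d\to\R$ with
\[
\|u\|:=\sum_{\nu\in\Z^d}|u_\nu|\,\ee^{\xi|\nu|}<\infty,\qquad |\nu|:=|\nu_1|+\dots+|\nu_d| .
\]
Each $u\in\A$ is holomorphic, and bounded by $\|u\|$, in the strip of Theorem \ref{thm:1}.
Cauchy's estimates bound the $\nu$-th Fourier coefficient of $\beta_p$ by $\rho^{-p}\ee^{-2\xi|\nu|}\sup|F|$.
Thus $\|\beta_p\|\le\Gamma\rho^{-p}$ for some $\Gamma$, and $F(X):=\sum_p\beta_pX^p$ belongs to $\A$ whenever $X\in\A$ and $\|X\|<\rho$.

For such an $X$, insert $x=c_0+X(\om t)$ into \eqref{eq:main} and divide by $\e a$. We see that it suffices to solve
\begin{equation}\label{eq:fourier}
D(\om\cdot\nu)\,X_\nu=[F(X)]_\nu\quad\text{for all }\nu\in\Z^d,\qquad
D(s):=1-\frac{s^2}{a}+\frac{\ii s}{\e a}.
\end{equation}
Assume from now on that $2|a|\e^2\le1$. For real $s$ we have $|D(s)|^2\ge1+(1-2a\e^2)s^2/(\e a)^2$ and
$\operatorname{Im}D(s)=s/(\e a)$. Therefore
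\begin{equation}\label{eq:Dbound}
|D(s)|\ge\max\Bigl\{1,\Bigl|\frac{s}{\e a}\Bigr|\Bigr\}.
\end{equation}

\subsection{The square root and the fixed point}

Since $D(0)=1$ and $D(s)\notin\R$ for $s\neq0$, the principal branch $\sigma(s):=D(s)^{-1/2}$ is defined for all real $s$,
and $\sigma(-s)=\overline{\sigma(s)}$. By \eqref{eq:Dbound}, the formula
\[
(Su)_\nu:=\sigma(\om\cdot\nu)\,u_\nu
\]
defines an operator $S:\A\to\A$, depending on $\e$, with $\|S\|\le1$ and $S1=1$.

\begin{lemma}\label{lem:key}
Let $b\in\A$ have zero mean. Then $\|S(b\,Su)\|\le\eta_\e(b)\,\|u\|$ for all $u\in\A$, where
\[
\eta_\e(b):=\sum_{\nu\neq0}|b_\nu|\,\ee^{\xi|\nu|}\min\Bigl\{1,\Bigl|\frac{2\e a}{\om\cdot\nu}\Bigr|^{1/2}\Bigr\}
\longrightarrow0\qquad\text{as }\e\to0 .
\]
In particular, taking $u=1$, one has $\|Sb\|\le\eta_\e(b)$.
\end{lemma}

\begin{proof}
We have
\[
S(b\,Su)=\sum_{\nu\ne0}\sum_{\mu\in\Z^d}\sigma(\om\cdot\mu+\om\cdot\nu)\,\sigma(\om\cdot\mu)\,b_\nu u_\mu\,\ee^{\ii(\mu+\nu)\cdot\psi}.
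\]
The two arguments of $\sigma$ differ by $\om\cdot\nu$, so one of them has modulus at least $|\om\cdot\nu|/2$.
By \eqref{eq:Dbound} the corresponding factor has modulus at most $|2\e a/(\om\cdot\nu)|^{1/2}$, and both factors have modulus at most $1$.
Since $|\mu+\nu|\le|\mu|+|\nu|$, the inequality follows. The limit holds by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $r\in(0,\rho)$ such that $\sum_{p\ge2}p\,\|\beta_p\|\,r^{p-1}\le1/4$.
Then take $\e$ so small that $\eta_\e(\beta_1)\le1/4$ and $\eta_\e(\beta_0)\le r/2$. On the ball $\|Y\|\le r$ of $\A$ consider the map
\[
\Phi(Y):=SF(SY)=S\beta_0+S(\beta_1SY)+S\sum_{p\ge2}\beta_p\,(SY)^p .
\]
The second term has Lipschitz constant at most $1/4$ by Lemma \ref{lem:key}. So does the third, by the choice of $r$ and because $\|S\|\le1$.
Hence $\Phi$ has Lipschitz constant at most $1/2$, and
\[
\|\Phi(Y)\|\le\eta_\e(\beta_0)+\tfrac12\|Y\|\le r .
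\]
By the contraction principle $\Phi$ has a fixed point $Y$, and $\|Y\|\le2\eta_\e(\beta_0)$.
The function $X:=SY\in\A$ satisfies $X=S^2F(X)$, which is \eqref{eq:fourier}. Moreover $\|X\|\le2\eta_\e(\beta_0)\to0$ as $\e\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:3}

By \eqref{eq:fourier} and \eqref{eq:Dbound} we have $|\dot x_0|\le\sum_\nu|\om\cdot\nu|\,|X_\nu|\le|\e a|\,\|F(X)\|$.
Hence $(x_0,\dot x_0)\to(c_0,0)$ as $\e\to0$, uniformly in $t$.

The series $\partial_xh(c_0,\om t)-a=\sum_{\om\cdot\nu\neq0}h_\nu'(c_0)\,\ee^{\ii\om\cdot\nu t}$ converges absolutely.
Integrating a long enough symmetric partial sum, and using the uniform continuity of $\partial_xh$ near $x=c_0$,
we find a bounded real function $P(t)$ and a number $\delta>0$, both independent of $\e$, such that
\begin{equation}\label{eq:P}
|\partial_xh(x,\om t)-\dot P(t)-a|\le|a|/4\qquad\text{for }|x-c_0|\le\delta,\ t\in\R .
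\end{equation}
(For \eqref{eq:add} one simply has $P=0$.) Given a solution $x$ of \eqref{eq:main}, set $w:=x-x_0$, $v:=\dot w$ and
\[
z:=w+\e(v+Pw),\qquad V:=az^2+K\e^2v^2,\qquad K:=\tfrac12a^2+\sup P^2 .
\]

\begin{lemma}\label{lem:lyap}
For all small $\e\neq0$ and every solution $x$, at all times at which $|x-c_0|\le\delta$ one has
\[
\e^{-1}\dot V\le-\tfrac12a^2(v^2+w^2).
\]
\end{lemma}

\begin{proof}
For small $\e$ we also have $|x_0-c_0|\le\delta$. By the mean value theorem $\e\dot v=-v-\e qw$, where $q(t)$ is the value of
$\partial_xh(\cdot,\om t)$ at a point between $x_0(t)$ and $x(t)$. Put $\tilde q:=q-\dot P$. Then $\dot z=\e(Pv-\tilde qw)$, and so
\[
\frac{\dot V}{2\e}=-a\tilde q\,w^2+aPvw-Kv^2+\e\bigl[a(v+Pw)(Pv-\tilde qw)-Kqvw\bigr].
\]
By \eqref{eq:P} we have $a\tilde q\ge\frac34a^2$, while $aPvw\le\frac14a^2w^2+P^2v^2$.
Thus the first three terms add up to at most $-\frac12a^2(v^2+w^2)$.
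The bracket is a quadratic form in $(v,w)$ whose coefficients are bounded independently of $\e$, $t$ and $x$.
For small $\e$ the last term is therefore at most $\frac14a^2(v^2+w^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $|\e|\le1$ and $|\e|\sup|P|\le1/2$, and put $N:=w^2+\e^2v^2\le w^2+v^2$.
The linear map $(w,\e v)\mapsto(z,\e v)$ and its inverse are uniformly bounded. Hence there is $C\ge1$, independent of $\e$,
such that $|V|\le CN$ and, when $a>0$, $V\ge N/C$. Let $U$ have radius $\delta/(4C)$, and let $\e$ be so small that
Lemma \ref{lem:lyap} applies and $(x_0,\dot x_0)$ stays in $U$.

Suppose that $(x,\dot x)\in U$ for all $t\in\R$. Then $V$ is bounded, so Lemma \ref{lem:lyap} shows that $v^2+w^2$ is integrable on $\R$.
Thus $V$ is both monotone and integrable on $\R$, and it must vanish identically. Lemma \ref{lem:lyap} now gives $w=0$, which proves the first assertion.

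Suppose that $a>0$, $\e>0$ and $(x,\dot x)\in U$ at time $t_0$, so that $N(t_0)\le\delta^2/(2C)^2$.
As long as $|x-c_0|\le\delta$, Lemma \ref{lem:lyap} gives $\dot V\le-\kappa\e V$ with $\kappa:=a^2/(2C)$. Consequently
\[
N(t)\le C^2\,\ee^{-\kappa\e(t-t_0)}N(t_0)\le\delta^2/4 .
\]
This keeps $\dot x$ bounded and gives $|x-c_0|\le3\delta/4<\delta$. So the solution exists, and the estimate holds, for all $t\ge t_0$.
Stability and exponential attraction follow.
\end{proof}

\end{document}
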